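\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Poc}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Quasimorphisms, Splittings and Cube Complexes]{Quasimorphisms and Splittings of Groups Acting on CAT(0) Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which essential, non-elementary actions on irreducible finite-dimensional CAT(0) cube complexes give rise to quasimorphisms, without assuming properness, cocompactness or local finiteness. Such an action yields an infinite-dimensional space of them, unless it is quasi-isometric to a locally $\infty$-transitive action on a tree. We deduce that a finitely generated group acting without a fixed point on a finite-dimensional CAT(0) cube complex either virtually splits or has an infinite-dimensional space of quasimorphisms.
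\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\G$ be a group. A function $f\colon\G\to\R$ is a \emph{quasimorphism} if $|f(gg')-f(g)-f(g')|$ is bounded, and it is \emph{homogeneous} if $f(g^n)=nf(g)$ for all $g\in\G$ and $n\in\Z$. Homogeneous quasimorphisms form a vector space $Q(\G)$, whose quotient by $\Hom(\G,\R)$ is the kernel of the map $H^2_b(\G,\R)\to H^2(\G,\R)$. The size of this space reflects the algebra of $\G$. It is finite-dimensional if $\G$ is \emph{boundedly generated}, that is, a product of finitely many cyclic subgroups. It reduces to $\Hom(\G,\R)$ if $\G$ has finite commutator width.

The usual source of quasimorphisms is an isometric action on a metric space $X$: one fixes $o\in X$ and counts the copies of some pattern between $o$ and $go$. After homogenization, the resulting functions lie in the subspace
$$Q_X(\G)=\{f\in Q(\G)\mid \exists C\ \forall g,\ |f(g)|\leq C\,d(o,go)\}.$$
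One would like to know for which actions this subspace is large.

The method goes back to Brooks for free groups \cite{Brooks}. It was extended to hyperbolic groups by Epstein and Fujiwara \cite{EF}, to amalgams by Fujiwara \cite{Fujiwara}, and to weakly properly discontinuous actions on hyperbolic and CAT(0) spaces by Bestvina and Fujiwara \cite{BF02,BF09}. It can fail for very transitive actions, as the lattices in products of trees considered by Burger and Monod show \cite{BM}. For rank one actions on proper CAT(0) spaces, the exceptions were classified by Caprace and Fujiwara \cite{CF}, using the structure theory of locally compact groups. Without local compactness, a complete answer was given for trees by Iozzi, Pagliantini and Sisto \cite{IPS}.

Here we take $X$ to be a finite-dimensional CAT(0) cube complex. Caprace and Sageev treated the case of a cocompact lattice on a locally finite, geodesically complete complex \cite[Theorem H]{CS}. However, many natural complexes are not locally finite, for instance those associated with graph products of infinite groups. Counting quasimorphisms on cube complexes were studied by Fern\'os, Forester and Tao \cite{FFT} and by Br\"uck, Fournier-Facio and L\"oh \cite{BFL}, who prove their non-triviality for particular actions. The median class of Chatterji, Fern\'os and Iozzi \cite{CFI} is non-zero for every non-elementary action, but it has infinite-dimensional coefficients. To our knowledge, the problem with real coefficients has remained open in every dimension greater than one. Our first theorem solves it for irreducible complexes: all the exceptions come from trees.

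A simplicial tree is \emph{thick} if all its vertices have degree at least $3$, possibly infinite. An action on it is \emph{locally $\infty$-transitive} if the stabilizer of each vertex is transitive on every sphere about that vertex. Two $\G$-spaces are \emph{equivariantly quasi-isometric} if some quasi-isometry between them commutes with $\G$ up to a uniformly bounded error.

\begin{theorem}\label{thm:irred}
Let $\G$ act essentially and non-elementarily on an irreducible finite-dimensional CAT(0) cube complex $X$. Then exactly one of the following holds.
\begin{enumerate}
\item The space $Q_X(\G)$ has infinite dimension modulo homomorphisms.
\item The complex $X$ is equivariantly quasi-isometric to a thick tree on which $\G$ acts locally $\infty$-transitively.
\end{enumerate}
In the second case $Q_X(\G)=0$, and the hyperplanes of $X$ have uniformly bounded diameter.
\end{theorem}

Thus a single unbounded hyperplane forces $\G$ to have infinite commutator width, even when $\G$ is the full automorphism group of $X$.

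If $X$ is a product, Theorem \ref{thm:irred} applies to the stabilizer of each factor. This only gives quasimorphisms on a subgroup of finite index, and these might cancel when averaged over $\G$. We are able to prevent the cancellation.

\begin{theorem}\label{thm:product}
Let $\G$ act essentially and non-elementarily on a finite-dimensional CAT(0) cube complex $X$. If $Q_X(\G)$ has finite dimension modulo homomorphisms, then each irreducible factor of $X$, with the action of its stabilizer, is as in case (2) of Theorem \ref{thm:irred}.
\end{theorem}

A recurring question since Sageev's work \cite{Sageev} is when an action on a cube complex can be promoted to an action of a finite index subgroup on a tree. We obtain the following alternative, in which the action may be elementary and nothing is assumed about stabilizers.

\begin{theorem}\label{thm:split}
Let $\G$ be a finitely generated group acting without a fixed point on a finite-dimensional CAT(0) cube complex. Then either a finite index subgroup of $\G$ acts without a fixed point on a simplicial tree, or $Q(\G)$ is infinite-dimensional.
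\end{theorem}

\begin{corollary}\label{cor:FW}
Let $\G$ be a finitely generated group which is boundedly generated, or has finite commutator width, or more generally satisfies $\dim Q(\G)<\infty$. Then every action of $\G$ on a finite-dimensional CAT(0) cube complex has a fixed point if and only if every finite index subgroup of $\G$ has Serre's property FA.
\end{corollary}

Finite dimension is necessary here. Thompson's group $T$ is simple and has no unbounded quasimorphism \cite{GS}, and it has property FA \cite{Farley11}. Yet it acts properly on an infinite-dimensional CAT(0) cube complex \cite{Farley05}.

The proof begins with an element $a$ which contracts every irreducible factor. Such elements were found by Fern\'os, L\'ecureux and Math\'eus \cite{FLM}. We then ask whether every nested pair of half-spaces can be translated into the axis of $a$. If some pair cannot, we use it as a marker, and build quasimorphisms from words with rapidly growing exponents, as in \cite{BF02}. If every pair can, the hyperplanes are bounded, and it remains to find a tree.

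When the hyperplanes are finite, Dunwoody's theory of finite cuts provides the tree \cite{Dunwoody,DD}; see \cite{Niblo,HT} for cubical approaches. Our hyperplanes may be infinite, and we reduce to the finite case by minimizing the Cantor--Bendixson rank of the boundary of a cut (\S\ref{sec:tree}). This step is close to Kropholler's splitting conjecture, which the recent preprint \cite{BR} approaches through a notion of boundary rank. We prove what we need directly, and claim no priority for this step.

\section{Generalities on Quasimorphisms}

We record two elementary facts. The first is used to construct quasimorphisms, and the second to rule them out.

\begin{lemma}\label{lem:cocycle}
Let $\G$ act by isometries on a metric space $X$. Let $\phi\colon X\times X\to\R$ be $\G$-invariant and antisymmetric, with $|\phi|\leq d$, and suppose that $\phi(x,y)+\phi(y,z)+\phi(z,x)$ is bounded. Then
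$$f(g)=\lim_{M\to\infty}\frac1M\,\phi(x,g^My)$$
exists, does not depend on $x$ and $y$, and defines an element of $Q_X(\G)$.
\end{lemma}

\begin{proof}
The map $g\mapsto\phi(o,go)$ is a quasimorphism at bounded distance from $g\mapsto\phi(x,gy)$, and $f$ is its homogenization.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $X$ is equivariantly quasi-isometric to a tree $T$ on which $\G$ acts locally $\infty$-transitively, then $Q_X(\G)=0$.
\end{lemma}

\begin{proof}
Let $f\in Q_X(\G)$. An element fixing a vertex of $T$ has bounded orbits in $X$, so $f$ vanishes on it. Let $g\in\G$ and let $v$ be a vertex. The distance from $v$ to $g^2v$ is even, so their midpoint is a vertex, and some $t$ fixing this midpoint sends $v$ to $g^2v$. Now $g^2=t\cdot(t^{-1}g^2)$ and $f$ vanishes on both factors. Hence $f$ is bounded, and therefore zero.
\end{proof}

\section{Half-Spaces and Group Actions}

In this section we fix notation and quote the results on cube complexes that we use. See \cite{Sageev,Roller,CS} for details.

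\begin{convention}
All complexes are finite-dimensional CAT(0) cube complexes, and $D$ denotes the dimension. We identify a complex with its set of vertices, endowed with the combinatorial metric, and fix a base vertex $o$. The symbol $\subset$ allows equality.
\end{convention}

\subsection{Half-Spaces and Duality}

The complement of a set of vertices $h$ is denoted by $h^*$. Two half-spaces $h,k$ are \emph{transverse} if $h\cap k$, $h\cap k^*$, $h^*\cap k$ and $h^*\cap k^*$ are all non-empty. Half-spaces are convex, so their intersections are connected. Finitely many half-spaces which meet pairwise have a common vertex (Helly's property).

For vertices $x,y$, let $[x,y]$ be the set of half-spaces containing $y$ and not $x$. It has $d(x,y)$ elements, any two of which are nested or transverse. Three vertices have a \emph{median} $m$, characterized by $[x,y]=[x,m]\sqcup[m,y]$ for any two of them $x,y$. At most $D$ half-spaces are pairwise transverse, so Dilworth's theorem gives the following.

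\begin{lemma}\label{lem:dilworth}
A subset of $[x,y]$ whose chains have at most $N$ elements has at most $DN$ elements. In particular, at most $D\varrho$ elements of $[x,y]$ meet the ball of radius $\varrho$ about $x$.
\end{lemma}

For half-spaces $k\subset h$, we write $\lambda(h,k)$ for the number of half-spaces $l$ with $k\subset l\subset h$. This number is finite.

A \emph{pocset} is a poset with an order-reversing involution $P\mapsto P^*$ such that $P$ and $P^*$ are never comparable. Two elements $P,P'$ are transverse if $P$ is comparable to neither $P'$ nor $P'^*$. Sageev--Roller duality says that a pocset with finite intervals, and with a bound on the size of pairwise transverse families, is the pocset of half-spaces of a complex on which its automorphisms act. This complex is a tree if there are no transverse pairs.

We also use the following description of vertices. Suppose one side of each hyperplane is chosen, and no two chosen sides are disjoint. If all but finitely many chosen sides contain $o$, then exactly one vertex lies in all of them.

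\subsection{Essential Actions}

An action is \emph{essential} if each half-space $h$ contains points of a given orbit arbitrarily far from $h^*$. It is \emph{non-elementary} if it has no finite orbit in the complex or in its visual boundary. Both properties pass to finite index subgroups. A non-elementary action restricts to an essential one on some invariant convex subcomplex, possibly after subdivision \cite[Proposition 3.5]{CS}.

A complex has a canonical decomposition $X=X_1\times\dots\times X_\ell$ into irreducible factors, which automorphisms permute \cite[Proposition 2.6]{CS}. We regard each half-space of $X$ as a half-space of one factor. If $\G$ acts essentially and non-elementarily on $X$, then the finite index subgroup $\G_0$ preserving all factors acts in the same way on each of them.

\subsection{Strong Separation}

Let $Y$ be irreducible. We write $k\Subset h$ if $k\subsetneq h$ and no half-space of $Y$ is transverse to both. In a product, this notation always refers to a single factor. Note that $k'\subset k\Subset h\subset h'$ implies $k'\Subset h'$.

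\begin{lemma}\label{lem:between}
If $k\Subset h$ and $l$ all belong to the same set $[x,y]$, then $l\subset h$ or $k\subset l$.
\end{lemma}

\begin{proof}
The half-space $l$ is nested with $h$ or with $k$.
\end{proof}

The next theorem combines the Flipping Lemma, the Double Skewering Lemma and Proposition 5.1 of \cite{CS}.

\begin{theorem}\label{thm:CS}
Let $G$ act essentially and non-elementarily on an irreducible complex $Y$, and let $h$ be a half-space.
\begin{enumerate}[(i)]
\item There is $g\in G$ with $gh\subset h^*$.
\item For every half-space $k\subset h$, there is $g\in G$ with $gh\subset k$.
\item There are half-spaces $h_1\subset h\subset h_2$ with $h_1\Subset h_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:compress}
Under the same assumptions, for all half-spaces $h$ and $k$ there is $g\in G$ with $gh\Subset k$.
\end{corollary}

\begin{proof}
By (iii) and (ii), every half-space contains a translate of a pair $h_1\Subset h_2$. So we may choose $k_2\Subset k_1\Subset k$. One of $k_1,k_2$, say $l$, is not transverse to $h$. Then $l$ is nested with $h$ or with $h^*$, so by (ii) it contains a translate of $h$ or of $h^*$. In the second case we conclude by (i).
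\end{proof}

\section{Regular Elements and Their Axes}

From now on, $\G$ acts essentially and non-elementarily on $X=X_1\times\dots\times X_\ell$. We need the following form of the existence of regular elements.

\begin{proposition}\label{prop:regular}
There are $a\in\G_0$ and, for each $i$, a half-space $s_i$ of $X_i$ such that $as_i\Subset s_i$.
\end{proposition}

For countable groups this is obtained in \cite[\S11]{FLM} by means of random walks. We give a direct argument, which applies to any group and whose lemmas we use again later. See \cite{CU} for related constructions on hyperbolic spaces. We use Neumann's lemma \cite{Neumann}: no group is a finite union of cosets of subgroups of infinite index.

\subsection{Escaping Sequences}

In this subsection $G$ acts essentially and non-elementarily on an irreducible complex $Y$. A \emph{strong chain} is a sequence $h_1\Supset h_2\Supset\cdots$. Let $\rho(x,y)$ be the largest length of a strong chain in $[x,y]$. Splitting a chain according to which terms contain a third vertex shows that $\rho$ satisfies the triangle inequality. By Corollary \ref{cor:compress} there is a pair $gh\Subset h$, so the orbits of $G$ are unbounded for $\rho$.

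Fix a non-principal ultrafilter $\omega$ on $\N$. A sequence of vertices $(x_m)$ is \emph{escaping} if $\rho(o,x_m)\to\infty$. For escaping sequences, we write $(x_m)\approx(y_m)$ if the largest length of a strong chain in $[o,x_m]\cap[o,y_m]$ tends to infinity along $\omega$. This relation is unchanged if $o$ or the terms are moved a bounded distance. In particular it is $G$-invariant.

\begin{lemma}\label{lem:classes}
The relation $\approx$ is an equivalence relation, and the stabilizer of each class has infinite index in $G$.
\end{lemma}

\begin{proof}
Let $h_1\Supset\dots\Supset h_N$ lie in $[o,x]\cap[o,y]$, and let $k_1\Supset\dots\Supset k_N$ lie in $[o,y]\cap[o,z]$. By Lemma \ref{lem:between}, $k_N\subset h_{N-1}$ or $h_N\subset k_N$. Either way, $[o,x]\cap[o,z]$ contains a strong chain of length $N-1$. This proves transitivity.

Suppose that a finite index subgroup $G'$ fixes the class of $(x_m)$. Choose a half-space $h$ containing $x_m$ for $\omega$-almost every $m$, and an edge $\{u,v\}$ dual to its hyperplane. Theorem \ref{thm:CS} gives $g\in G'$ with $gh\subset h^*$. For such $m$, an element of $[o,x_m]\cap[o,gx_m]$ meets both $h$ and $h^*$. So it is transverse to $h$, or else it belongs to $[o,u]\cup[o,v]$. A strong chain has at most one term transverse to $h$. Hence $(gx_m)\not\approx(x_m)$, a contradiction.
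\end{proof}

An infinite strong chain $(\alpha_m)$ has empty intersection. It therefore determines a class, that of any sequence with $x_m\in\alpha_m$.

\begin{lemma}\label{lem:chains}
Let $(\alpha_m)$ be an infinite strong chain.
\begin{enumerate}[(i)]
\item For every half-space $h$, either $h$ or $h^*$ contains $\alpha_m$ for all large $m$.
\item If an infinite strong chain $(\beta_m)$ determines a different class, then $\alpha_m\cap\beta_m=\varnothing$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most one $\alpha_m$ is transverse to $h$, and only finitely many contain $h$ or $h^*$. This gives (i). If every $\beta_N$ contained some $\alpha_m$, the two classes would agree. So by (i) some $\beta_N^*$ contains some $\alpha_m$.
\end{proof}

\begin{corollary}\label{cor:two}
Every half-space of $Y$ contains two disjoint half-spaces.
\end{corollary}

\begin{proof}
Take an infinite strong chain $(g^mh)$. By Lemma \ref{lem:classes}, it has three translates in different classes. Lemma \ref{lem:chains} then gives three pairwise disjoint half-spaces $l_1,l_2,l_3$. Every half-space contains a translate of $l_3^*$, and $l_3^*\supset l_1\cup l_2$.
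\end{proof}

\subsection{Existence of Regular Elements}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Write $\rho_i(g)$ for $\rho(o,go)$ computed in $X_i$. We first find $g_m\in\G_0$ with $\rho_i(g_m)\to\infty$ for all $i$. Suppose that $(g_m)$ works for all $i<j$. If $\rho_j(g_m)$ is unbounded, pass to a subsequence. Otherwise choose $t_m$ with $\rho_j(t_m)\to\infty$, pass to a subsequence of $(g_m)$ with $\rho_i(g_m)\geq\rho_i(t_m)+m$ for $i<j$, and use $t_mg_m$.

In each factor, the set of $t\in\G_0$ with $(tg_mo)\approx(g_m^{-1}o)$ is empty or is a coset of a subgroup of infinite index. By Neumann's lemma, some $t$ avoids all these sets. Observe that $(tg_m)^{-1}o$ stays at bounded distance from $g_m^{-1}o$. Hence there are $N$ and $m$ such that $a=tg_m$ has the following properties in every factor: $[o,ao]\cap[o,a^{-1}o]$ contains no strong chain of length $N$, while $[o,ao]$ contains one of length $2N+1$.

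Fix a factor, and consider this last chain. Fewer than $N$ of its terms contain $a^{-1}o$. If a term $h$ does not contain $a^2o$, then $a^{-1}h^*\in[o,ao]\cap[o,a^{-1}o]$, so there are also fewer than $N$ such terms. This leaves three terms $s\Supset k\Supset l$ which contain $ao$ and $a^2o$, and contain neither $o$ nor $a^{-1}o$. Then $k$, $l$ and $as$ belong to $[o,a^2o]$, and $ao\in l\setminus as$. By Lemma \ref{lem:between}, $as\subset k\Subset s$.
\end{proof}

\subsection{Axes of Positive Words}\label{sec:axes}

Let $s$ be a half-space of an irreducible complex, and fix vertices $x\in s^*$ and $y\in s$. Let $F$ be a finite set of automorphisms with $us\Subset s$ for all $u\in F$. Given a non-empty word $w=u_0\cdots u_{L-1}$ in $F$, extend it periodically to a sequence $(u_j)_{j\in\Z}$, and put
$$\pi_0=1,\qquad \pi_{j+1}=\pi_ju_j,\qquad \sigma_j=\pi_js.$$
Then $\sigma_{j+1}\Subset\sigma_j$ for all $j\in\Z$.

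\begin{definition}
The \emph{axis} of $w$ is the set of half-spaces $l$ such that $\sigma_{j'}\subset l\subset\sigma_j$ for some $j,j'$. The \emph{position} of such an $l$ is the largest $j$ with $l\subset\sigma_j$.
\end{definition}

\begin{lemma}\label{lem:axis}
There is $K$, independent of $w$, such that the following hold.
\begin{enumerate}[(i)]
\item If $l$ has position $j$, then $\sigma_{j+2}\subset l\subset\sigma_j$.
\item If $l\supset l'$ have positions $j$ and $j'$, then
$$j'-j-1\leq\lambda(l,l')\leq K(j'-j+1).$$
\item For each $M\geq1$, at most $K$ elements of $[x,w^My]$ lie outside the axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:between}, since $l\not\subset\sigma_{j+1}$. In (ii), the half-spaces between $l'$ and $l$ include $\sigma_{j+2},\dots,\sigma_{j'}$, and they all belong to $[\pi_jx,\pi_{j'+2}y]$.

For (iii), put $J=ML$ and let $l\in[x,w^My]$. We apply Lemma \ref{lem:between} twice. If $l\not\subset\sigma_0$, then $\sigma_1\subset l$, so $l\in[x,\pi_1y]$. If $\sigma_J\not\subset l$, then $l\subset\sigma_{J-1}$, so $l\in[\pi_{J-1}x,\pi_Jy]$. Each of these two sets has at most $\max_{u\in F}d(x,uy)$ elements.
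\end{proof}

\section{Counting Patterns}

A \emph{pattern} is a pair $p=(h,k)$ of half-spaces of one factor with $k\Subset h$. Its \emph{reverse} is $\bar p=(k^*,h^*)$. We say that $(h,k)$ \emph{encloses} $(h',k')$ if $k\subset k'\subset h'\subset h$. By Corollary \ref{cor:compress}, finitely many patterns of one factor can be moved by elements of $\G_0$ so as to form a decreasing sequence. They are then enclosed by a single pattern.

Fix $a$ and $s_1,\dots,s_\ell$ as in Proposition \ref{prop:regular}. A word in elements which all satisfy $us_i\Subset s_i$ has an axis in each factor. We say that a pattern \emph{occurs} in the word if one of its $\G$-translates has both half-spaces in one of these axes. If a pattern occurs, so do the patterns that it encloses. The aim of this section is the following.

\begin{theorem}\label{thm:missing}
If some pattern does not occur in $a$, then $Q_X(\G)$ has infinite dimension modulo homomorphisms.
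\end{theorem}

\subsection{The Counting Functions}

Let $q$ be a pattern. For $x,y\in X$, let $c_i(x,y)$ be the largest $m$ for which $[x,y]$ contains a chain
$$h_1\supsetneq k_1\supsetneq h_2\supsetneq k_2\supsetneq\dots\supsetneq h_m\supsetneq k_m$$
of half-spaces of $X_i$, where each $(h_j,k_j)$ is a $\G$-translate of $q$. This is a variant of the non-overlapping count used in \cite{FFT}. Put
$$\phi_q(x,y)=\sum_{i=1}^\ell\big(c_i(x,y)-c_i(y,x)\big).$$

\begin{lemma}\label{lem:count}
The function $\phi_q$ satisfies the assumptions of Lemma \ref{lem:cocycle}.
\end{lemma}

\begin{proof}
Invariance, antisymmetry and the bound $|\phi_q|\leq d$ are clear. We claim that $[x,y]=[x,z]\sqcup[z,y]$ implies
$$|c_i(x,y)-c_i(x,z)-c_i(z,y)|\leq1.$$
In a chain for $(x,y)$, the terms containing $z$ come first. So the chain divides into a chain for $(x,z)$ and one for $(z,y)$, with the loss of at most one pair.

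Conversely, let $k$ be the last term of a chain for $(x,z)$, and let $(h',k')$ be the first pair of a chain for $(z,y)$. Since $z\in k\setminus h'$, Lemma \ref{lem:between} gives $k'\subset k$. After deleting $(h',k')$, the two chains can therefore be concatenated. This proves the claim.

Applying the claim to the median of three vertices gives $|\phi_q(x,y)+\phi_q(y,z)+\phi_q(z,x)|\leq6\ell$.
\end{proof}

We denote the resulting element of $Q_X(\G)$ by $f_q$.

\subsection{Markers}

Let $p=(h,k)$ be a pattern, say of $X_1$, which does not occur in $a$. Replace it by a pattern enclosing translates of both $p$ and $\bar p$. Then neither $p$ nor $\bar p$ occurs in $a$.

\begin{lemma}\label{lem:b}
After replacing $p$ by a translate, there is $b\in\G_0$ such that $bs_i\Subset s_i$ for all $i$, and $bs_1\subset k\subset h\subset s_1$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:compress} we may assume that $h\subset s_1$. Let $U$ be the set of $t\in\G_0$ such that $ta^Ns_1\subset k$ for large $N$. Choose $g\in\G_0$ with $gk^*\subset k$. Lemma \ref{lem:chains}(i) shows that $\G_0=U\cup g^{-1}U$.

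Let $C_i$ be the set of $t\in\G_0$ such that the strong chains $(ta^ms_i)$ and $(a^{-m}s_i^*)$ determine the same class. It is empty or a coset of a subgroup of infinite index. By Neumann's lemma, some $t\in U$ lies in no $C_i$. Lemma \ref{lem:chains}(ii) then gives $N\geq0$ such that $ta^Ns_i\subset a^{-N}s_i$ for all $i$, and $ta^Ns_1\subset k$. Take $b=a^Nta^{N+1}$ and replace $p$ by $a^Np$.
\end{proof}

We now apply \S\ref{sec:axes} in each factor, with $F=\{a,b\}$. Put
$$w_n=b\,a^{n}\,b\,a^{n^2}\,b\,a^{n^3},\qquad q_n=(h,\ b\,a^nb\,a^{n^2}k).$$
The pattern $q_n$ encloses the three translates $p$, $ba^np$ and $ba^nba^{n^2}p$. Let $h_0\supset h_1\supset h_2$ be their first half-spaces. These have positions $0$, $n+1$ and $n^2+n+2$ in the axis of $w_n$, so
\begin{equation}\label{eq:gaps}
n\leq\lambda(h_0,h_1)\leq K(n+2),\qquad n^2\leq\lambda(h_1,h_2)\leq K(n^2+2).
\end{equation}

\begin{lemma}\label{lem:occur}
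There is $C$ such that the following hold for all large $n$.
\begin{enumerate}[(i)]
\item If $m\geq Cn$, then neither $q_n$ nor $\bar q_n$ occurs in $w_m$.
\item The pattern $\bar q_n$ does not occur in $w_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the axis of $w_m$ in any factor, and let $(u_j)$ be the periodic sequence of letters. Suppose that a translate of $p$ or $\bar p$ lies in this axis, at positions $j\leq j'$. Then $j'-j\leq\lambda(h,k)+1$. If $u_j,\dots,u_{j'+1}$ were all equal to $a$, then $\pi_j^{-1}$ would carry this translate into the axis of $a$, by Lemma \ref{lem:axis}(i). Hence both positions are within $\lambda(h,k)+2$ of an index carrying the letter $b$.

Now suppose that $\gamma q_n$ or $\gamma\bar q_n$ lies in the axis, with $\gamma\in\G$. For $t=0,1,2$, the axis contains $\gamma h_t$ in the first case and $\gamma h_t^*$ in the second. This half-space belongs to a translate of $p$ or $\bar p$ contained in the axis. So its position is within $\lambda(h,k)+2$ of an index $\beta_t$ carrying $b$. The function $\lambda$ is invariant under $\G$ and under reversal. By \eqref{eq:gaps} and Lemma \ref{lem:axis}(ii), there is $C$, independent of $m$ and $n$, such that for large $n$
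$$0<|\beta_1-\beta_0|\leq Cn,\qquad 0<|\beta_2-\beta_1|\leq Cn^2.$$
Moreover $\beta_2<\beta_1<\beta_0$ in the case of $\bar q_n$.

The gaps between consecutive letters $b$ are, cyclically, $m+1$, $m^2+1$ and $m^3+1$. The first inequality therefore gives $m<Cn$, which proves (i).

For (ii), let $m=n>C$. The first inequality forces $\beta_1$ to be the first $b$ of a period. Since $\beta_2<\beta_1$, we get $\beta_1-\beta_2>n^3$. This contradicts the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:missing}]
Choose $x,y\in X$ with $x\notin s_i$ and $y\in s_i$ for all $i$, and let $n$ be large. By Lemma \ref{lem:axis}(iii), if $q_n$ does not occur in $w_m$ then each $c_i(x,w_m^My)$ is bounded in $M$. Likewise, if $\bar q_n$ does not occur in $w_m$ then each $c_i(w_m^My,x)$ is bounded in $M$.

On the other hand, the patterns $q_n,w_nq_n,\dots,w_n^{M-1}q_n$ form a strictly decreasing chain in $[x,w_n^My]$. Lemma \ref{lem:occur} therefore gives
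$$f_{q_n}(w_n)\geq1,\qquad f_{q_n}(w_m)=0\quad\text{for } m\geq Cn.$$
Along a sufficiently sparse sequence of values of $n$, the restrictions of the $f_{q_n}$ to $\langle a,b\rangle$ are thus linearly independent. The space $\Hom(\langle a,b\rangle,\R)$ has dimension at most $2$, and the theorem follows.
\end{proof}

\section{From Bounded Hyperplanes to Trees}\label{sec:tree}

In this section a group $G$ acts essentially on a complex $Y$ with at least one edge. We assume that the hyperplanes of $Y$ have diameter at most $R$.

Let $\B$ be the Boolean algebra of sets of vertices generated by the half-spaces. For $B\in\B$, let $\delta B$ be the set of edges joining $B$ to $B^*$. These edges are dual to finitely many hyperplanes, so $\delta B$ is bounded. We write $B\preceq B'$ if $B\setminus B'$ is bounded, and $B\sim B'$ if also $B'\preceq B$. In this section, \emph{classes} refer to $\sim$.

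\begin{definition}
A \emph{cut} is an element $A\in\B$ such that $A$ and $A^*$ are both unbounded. Two cuts $A,B$ \emph{cross} if the four corners $A\cap B$, $A\cap B^*$, $A^*\cap B$ and $A^*\cap B^*$ are unbounded.
\end{definition}

Half-spaces are cuts, because the action is essential. For a cut $A$, the classes of the sets $gA$ and $gA^*$ form a pocset $\Poc(A)$ under $\preceq$, in which transverse means crossing. Our goal is the following.

\begin{proposition}\label{prop:nested}
There is a cut $A$ which crosses none of its translates. The pocset $\Poc(A)$ is that of a tree.
\end{proposition}

\subsection{Translates of a Cut}

Fix a cut $A$. Let $W$ be a finite set of hyperplanes whose half-spaces generate an algebra containing $A$. Let $Z$ be a ball about $o$ containing all the edges dual to $W$.

\begin{lemma}\label{lem:far}
Let $B\in\{gA,gA^*\}$ and $C\in\B$. Let $U$ be a ball which contains $\delta C$ and is disjoint from $gZ$. Then one of $B,B^*$ is disjoint from $U$, and that set is contained in $C$ or in $C^*$.
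\end{lemma}

\begin{proof}
The set $U$ is connected and contains no edge of $\delta B$, so we may assume $U\subset B^*$. In the same way we may assume $gZ\subset C$. Then no edge of $\delta B\cup\delta C$ has an endpoint in $B\cap C^*$. So no edge leaves $B\cap C^*$, and this set is empty.
\end{proof}

\begin{lemma}\label{lem:sunflower}
For each $\varrho$ there is $N$ with the following property. Let $C\in\B$, and let $B_j\in\{g_jA,g_jA^*\}$ with $d(o,g_jo)\leq\varrho$, for $1\leq j\leq m$. If the classes of $C\cap B_1,\dots,C\cap B_m$ are strictly increasing, then $m\leq N$.
\end{lemma}

\begin{proof}
For $2\leq j\leq m$, choose $z_j\in(C\cap B_j)\setminus B_{j-1}$ outside all the bounded sets $(C\cap B_i)\setminus B_{i'}$ with $i<i'$. Then
\begin{equation}\label{eq:ladder}
z_j\in B_i\iff j\leq i.
\end{equation}
All the sets $g_iZ$ lie in a ball about $o$ whose radius $\varrho'$ depends only on $\varrho$ and $Z$. Let $S_j$ be the set of elements of $[o,z_j]$ meeting this ball. By Lemma \ref{lem:dilworth}, $|S_j|\leq D\varrho'$.

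Let $W_i$ be the set of the $|W|$ half-spaces which are bounded by a hyperplane of $g_iW$ and do not contain $o$. For fixed $i$, whether $z_j\in B_i$ depends only on $S_j\cap W_i$. In particular the sets $S_j$ are distinct.

If $m$ is large enough, the sunflower lemma \cite{ER} gives $2|W|+2$ indices $j$ whose sets $S_j$ have the same pairwise intersection $S$. For any $i$, all but at most $|W|$ of these indices satisfy $S_j\cap W_i=S\cap W_i$. So all but at most $|W|$ of the corresponding points $z_j$ lie on the same side of $B_i$. Now take $i$ to be the $(|W|+1)$-st of these indices. By \eqref{eq:ladder}, there are $|W|+1$ points on each side, a contradiction.
\end{proof}

\begin{lemma}\label{lem:intervals}
Suppose that $A$ crosses only finitely many elements of $\Poc(A)$. Then $\Poc(A)$ is the pocset of a complex. For each $\varrho$, the intervals whose endpoints are among $A,A^*,gA,gA^*$, with $d(o,go)\leq\varrho$, have uniformly bounded cardinality.
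\end{lemma}

\begin{proof}
Pairwise crossing families in $\Poc(A)$ have bounded size, so it is enough to prove the second statement. Let $B_1\preceq B_2$ be the endpoints. Choose a ball $U$ about $o$ containing $\delta B_1$ and $\delta B_2$, with radius depending only on $\varrho$ and $Z$.

Let $B\in\{g'A,g'A^*\}$ satisfy $B_1\preceq B\preceq B_2$, and suppose that $g'Z\cap U=\varnothing$. We use Lemma \ref{lem:far}. If $B$ is disjoint from $U$, it lies in $B_1$ or in $B_1^*$. The second case is excluded by $B_1\preceq B$, so $B\sim B_1$. Similarly, if $B^*$ is disjoint from $U$ then $B\sim B_2$.

Thus $d(o,g'o)$ is bounded for all the other elements of the interval. By Lemma \ref{lem:sunflower} with $C=Y$, chains in the interval have bounded length. Incomparable elements of the interval cross, so antichains also have bounded size.
\end{proof}

\subsection{Thin Cuts}

We now attach a finite capacity to certain cuts. Identify each edge with the set of half-spaces containing both of its endpoints. The set $E(\hat h)$ of edges dual to a hyperplane $\hat h$ then inherits a product topology. Give the set $E$ of all edges the disjoint union topology. The group $G$ acts on $E$ by homeomorphisms. Let $E^{(0)}=E$, and let $E^{(j+1)}$ be the set of non-isolated points of $E^{(j)}$.

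\begin{lemma}\label{lem:CB}
For each $B\in\B$, the set $\delta B$ is compact. Moreover $E^{(R+1)}=\varnothing$.
\end{lemma}

\begin{proof}
Fix an edge $e_0\in E(\hat h)$. Encode each $e\in E(\hat h)$ by the set of hyperplanes separating it from $e_0$, which has at most $R$ elements. Any limit of such sets again has at most $R$ elements. The corresponding limits of the two endpoints are consistent choices of sides, differing from a vertex at finitely many hyperplanes. So they are vertices, and they differ only at $\hat h$. Hence $E(\hat h)$ is compact.

In a family of sets of bounded cardinality, a set of maximal cardinality is isolated. Each derivation thus lowers the maximal cardinality, and $E^{(R+1)}=\varnothing$. Finally, $\delta B$ meets only finitely many of the sets $E(\hat h)$, and in each of them it is defined by finitely many coordinates.
\end{proof}

Let $r\geq0$ be the least integer such that some cut $B$ satisfies $\delta B\cap E^{(r+1)}=\varnothing$. The elements of $\B$ with this property form a $G$-invariant subalgebra $\B_r$. For $B\in\B_r$, the set $\delta B\cap E^{(r)}$ is compact and discrete, hence finite. Denote its cardinality by $\|B\|$. By the choice of $r$, every cut in $\B_r$ has $\|B\|\geq1$. Call a cut \emph{thin} if it belongs to $\B_r$ and minimizes $\|\cdot\|$ among such cuts.

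The next lemma is the usual submodularity argument for minimal cuts \cite{Dunwoody}.

\begin{lemma}\label{lem:submod}
Let $B,B'$ be thin cuts which are incomparable for $\preceq$. Then $B\setminus B'$ and $B'\setminus B$ are thin, and no edge of $E^{(r)}$ joins $B\cap B'$ to $B^*\cap B'^*$.
\end{lemma}

\begin{proof}
Let $e$ be the number of such edges. Counting edges between the four corners gives
$$\|B\setminus B'\|+\|B'\setminus B\|=\|B\|+\|B'\|-2e.$$
The two sets on the left are disjoint and unbounded, so they are cuts. The conclusion follows by minimality.
\end{proof}

\begin{lemma}\label{lem:finitecross}
A thin cut $A$ crosses only finitely many elements of $\Poc(A)$.
\end{lemma}

\begin{proof}
Fix an edge $\{u,v\}\in E^{(r)}$ with $u\in A$ and $v\in A^*$. Let $B\in\{gA,gA^*\}$ cross $A$. Apply Lemma \ref{lem:submod} to the pairs $(A,B)$ and $(A,B^*)$. It shows that the four corners are thin, and that $u$ and $v$ lie on the same side of $B$. So it suffices to count the classes of those $B$ which contain $u$ and $v$.

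For all such $B$, the thin cuts $A\cap B$ contain $u$ and not $v$. By Lemma \ref{lem:submod} again, they are pairwise comparable. By Lemma \ref{lem:far}, crossing implies $gZ\cap Z\neq\varnothing$, so $d(o,go)$ is bounded. Lemma \ref{lem:sunflower} now shows that the sets $A\cap B$ fall into finitely many classes. The same argument applies to the sets $A^*\cap B$, and these two classes determine the class of $B$.
\end{proof}

\subsection{Reduction to Finite Cuts}

We use the following form of Dunwoody's theorem \cite[Theorem II.2.20]{DD}. A family of sets is \emph{nested} if any two members have an empty corner.

\begin{theorem}\label{thm:DD}
Let $G$ act on a connected graph. The Boolean algebra of sets of vertices with finite edge boundary is generated by a $G$-invariant nested family.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:nested}]
Let $A_0$ be a thin cut. By Lemmas \ref{lem:finitecross} and \ref{lem:intervals}, $\Poc(A_0)$ is the pocset of a complex $Y'$, on which $G$ acts. An edge of $Y'$ is determined by its dual hyperplane and by its sides with respect to the finitely many transverse hyperplanes. Hence the half-spaces of $Y'$ have finite edge boundary.

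Conversely, let a set of vertices of $Y'$ have finite edge boundary. The hyperplanes dual to these edges divide $Y'$ into finitely many connected pieces, and the set is a union of some of them. So the algebra in Theorem \ref{thm:DD} is the algebra $\B'$ generated by the half-spaces of $Y'$.

Each half-space of $Y'$ is an element of $\Poc(A_0)\subset\B/\!\sim$, compatibly with complements. If finitely many half-spaces of $Y'$ have empty intersection, then two of them are disjoint by Helly's property, and so are their classes. The correspondence therefore extends to an equivariant homomorphism $\B'\to\B/\!\sim$.

The image contains the class of $A_0$, which is neither $0$ nor $1$. So some member of the nested generating family is sent to the class of a cut $A$. This cut crosses none of its translates. By Lemma \ref{lem:intervals}, $\Poc(A)$ is the pocset of a tree.
\end{proof}

\section{Periodic Actions}

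We turn to the case left open by Theorem \ref{thm:missing}. In this section, $G$ acts essentially and non-elementarily on an irreducible complex $Y$.

\begin{definition}
The action is \emph{periodic} if there are $a\in G$ and a half-space $s$ with $as\Subset s$ such that every pattern has a $G$-translate in the axis of $a$.
\end{definition}

\begin{theorem}\label{thm:periodic}
If the action is periodic, then the hyperplanes of $Y$ have uniformly bounded diameter, and $Y$ is equivariantly quasi-isometric to a thick tree on which $G$ acts locally $\infty$-transitively.
\end{theorem}

We assume periodicity for the rest of the section. Every nested pair of half-spaces is enclosed by a pattern, so it also has a translate in the axis.

\subsection{Boundedness of the Hyperplanes}

\begin{lemma}\label{lem:recurrent}
For each pattern $p$ and each $M\geq1$ there is $N$ such that every pair $k\subset h$ with $\lambda(h,k)\geq N$ encloses a strictly decreasing sequence of $M$ translates of $p$.
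\end{lemma}

\begin{proof}
We may assume that $p$ lies between $a^{J-1}s$ and $s$ for some $J$. Then the patterns $a^{Jt}p$, $t\in\Z$, are strictly decreasing. We may also assume that $h$ and $k$ lie in the axis. By Lemma \ref{lem:axis}, their positions are far apart when $N$ is large. So $(h,k)$ encloses $M$ of these patterns.
\end{proof}

\begin{lemma}\label{lem:bounded}
The hyperplanes of $Y$ have uniformly bounded diameter, and the action is cobounded.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:recurrent}, there is $N$ such that $\lambda(h,k)\geq N$ implies $k\Subset h$. Let $x,y\in l$ be endpoints of two edges dual to the hyperplane of a half-space $l$. Every element of $[x,y]$ is transverse to $l$, so chains in $[x,y]$ have fewer than $N$ elements. Lemma \ref{lem:dilworth} gives $d(x,y)\leq DN$.

Every half-space has a translate between $a^2s$ and $s$, so there are finitely many orbits of hyperplanes. Since these are bounded, the action is cobounded.
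\end{proof}

The results of \S\ref{sec:tree} now apply. Let $A$ be given by Proposition \ref{prop:nested}, with its ball $Z$, and let $T$ be the tree with pocset $\Poc(A)$. The group $G$ is transitive on the unoriented edges of $T$.

\subsection{Comparison with the Tree}

\begin{lemma}\label{lem:contains}
Every unbounded $B\in\B$ contains a half-space.
\end{lemma}

\begin{proof}
Let $U$ be a ball about $o$ containing $\delta B$. If $z\in B$ is far enough from $o$, then some $l\in[o,z]$ is disjoint from $U$, by Lemma \ref{lem:dilworth}. Since $l$ is connected, $l\subset B$.
\end{proof}

\begin{lemma}\label{lem:QI}
The complex $Y$ is equivariantly quasi-isometric to $T$.
\end{lemma}

\begin{proof}
Let $z_A$ be the midpoint of the edge of $T$ corresponding to $A$. Both actions are cobounded actions on connected graphs. It therefore suffices to show that $d(o,go)$ is bounded on a subset of $G$ if and only if $d_T(z_A,gz_A)$ is. The direct implication is Lemma \ref{lem:intervals}.

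For the converse, Lemma \ref{lem:contains} and Corollaries \ref{cor:two} and \ref{cor:compress} give a pattern $(h,k)$ with $k\subset A\subset h$ and $A\setminus k$ unbounded. Fix $M$, and let $d(o,go)$ be large. By Lemma \ref{lem:dilworth}, all but boundedly many elements of $[o,go]$ are disjoint from $Z$ and contain $gZ$, and these include a long chain. By Lemma \ref{lem:recurrent}, we find a decreasing sequence of translates $g_1(h,k),\dots,g_M(h,k)$ such that $g_1h\cap Z=\varnothing$ and $gZ\subset g_Mk$.

The sets $g_1A\supset\dots\supset g_MA$ have distinct classes, because $A\setminus k$ is unbounded. The connected set $g_1h$ avoids $\delta A$, so $A$ or $A^*$ contains $g_1A$. Likewise $gA$ or $gA^*$ contains $g_Mk^*$, so its complement lies in $g_MA$. Hence $d_T(z_A,gz_A)\geq M-1$.
\end{proof}

In particular $a$ is a hyperbolic automorphism of $T$. Let $\Lambda\subset T$ be its translation line, oriented in the direction of translation.

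\begin{lemma}\label{lem:segments}
Every oriented segment of $T$ has a translate in $\Lambda$, with matching orientation. Moreover $T$ is not a line.
\end{lemma}

\begin{proof}
A segment is a sequence $A_1\succeq\dots\succeq A_m$ of elements of $\Poc(A)$. The sets $\bigcap_jA_j$ and $\bigcap_jA_j^*$ are unbounded. By Lemma \ref{lem:contains}, there are half-spaces $k,h$ with $k\subset A_j\subset h$ for all $j$. After a translation, $h$ and $k$ lie in the axis of $a$. So for some $N\geq1$ we have $a^Ns\subset A_j\subset a^{-N}s$ for all $j$. Thus $a^{2N}A_j\subset A_j$, which means that $A_j$ is a positively oriented edge of $\Lambda$.

By Corollary \ref{cor:two}, $Y$ has three pairwise disjoint half-spaces. The cut $A$ lies in a half-space, so by Corollary \ref{cor:compress} each of the three contains a translate of $A$. Hence $T$ has three pairwise disjoint half-spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
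By Lemma \ref{lem:segments}, the edge-transitive tree $T$ has no leaves and is not a line. After erasing the vertices of degree $2$, we may assume that it is thick. In view of Lemmas \ref{lem:bounded} and \ref{lem:QI}, only local $\infty$-transitivity remains to be proved.

By Lemma \ref{lem:segments}, the number of orbits of oriented segments of length $m$ is at most the translation length of $a$. Deleting the last edge maps the orbits of length $m+1$ onto those of length $m$. This map is therefore a bijection for all $m\geq m_0$, for some $m_0\geq1$. Consequently, two segments of the same length with the same first $m_0$ edges lie in one orbit.

Let $y,y'$ be vertices at the same distance from a vertex $v$. Since $T$ is thick, some segment of length $m_0$ arrives at $v$ through an edge that leads to neither $y$ nor $y'$. Extend this segment to $y$ and to $y'$. An element carrying the first extension to the second fixes $v$ and sends $y$ to $y'$.
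\end{proof}

\section{The Alternative and Virtual Splittings}

\subsection{Essential Actions}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $a$ be as in Proposition \ref{prop:regular}. By Theorem \ref{thm:missing}, every pattern occurs in $a$. Fix a factor $X_i$, and let $\G_i$ be its stabilizer.

We claim that, for a single index $j$, every pattern of $X_i$ has a translate in the axis of $a$ in $X_j$. Otherwise, choose for each $j$ a pattern $p_j$ of $X_i$ with no such translate. A pattern enclosing translates of all the $p_j$ would not occur in $a$.

Choose $\gamma\in\G$ sending the factor $X_j$ to $X_i$. Then every pattern of $X_i$ has a translate in the axis of $\gamma a\gamma^{-1}$ in $X_i$, and the translating element necessarily belongs to $\G_i$. So the action of $\G_i$ on $X_i$ is periodic, and Theorem \ref{thm:periodic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irred}]
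If (1) fails, the previous proof shows that the action is periodic. Theorem \ref{thm:periodic} then gives (2) and the bound on the hyperplanes. If (2) holds, then $Q_X(\G)=0$ by Lemma \ref{lem:vanish}, so (1) fails.
\end{proof}

\subsection{Arbitrary Actions}

To remove the assumptions on the action, we use two results about the Roller compactification $\overline X$. They are Proposition 2.26 of \cite{CFI} and Theorem B.1 of Caprace's appendix to that paper.

\begin{theorem}\label{thm:CFI}
Let $X$ be a finite-dimensional CAT(0) cube complex.
\begin{enumerate}[(i)]
\item Any group acting on $X$ has a finite index subgroup which either fixes a point of $\overline X$, or acts non-elementarily on some finite-dimensional CAT(0) cube complex.
\item The stabilizer in $\mathrm{Aut}(X)$ of a point of $\overline X$ has a normal subgroup $N$ such that the quotient is finitely generated and virtually abelian, and every finitely generated subgroup of $N$ has a fixed point in the complex.
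\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $X$ be the complex, and let $\G'$ be the finite index subgroup given by Theorem \ref{thm:CFI}(i).

Suppose first that $\G'$ fixes a point of $\overline X$. Its image in the virtually abelian quotient of (ii) is infinite. Indeed, otherwise a finitely generated subgroup of finite index would fix a point, and $\G$ would have a finite orbit, hence a fixed point. So a finite index subgroup of $\G$ surjects onto $\Z$, and acts on a line without a fixed point.

Suppose now that $\G'$ acts non-elementarily on a complex $Y$. We may assume that this action is essential. Consider the induced action of $\G$ on the product of $[\G:\G']$ copies of $Y$. The normal core of $\G'$ preserves each copy, and acts on it essentially and non-elementarily. The visual boundary of the product is the join of the boundaries of the copies, so the induced action is also essential and non-elementary. If $Q(\G)$ is finite-dimensional, Theorem \ref{thm:product} shows that the stabilizer of an irreducible factor acts on a tree with unbounded orbits. This stabilizer has finite index in $\G$.
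\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FW}]
One implication is Theorem \ref{thm:split}. Conversely, suppose that a finite index subgroup acts on a tree without a fixed point. Then the induced action of $\G$ on a finite product of copies of this tree has no fixed point.
\end{proof}

\end{document}
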